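# The Kardar–Parisi–Zhang Roughening Transition beyond Perturbation Theory: Breakdown of the $2+\epsilon$ Expansion above Dimension $5/2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** The roughening transition of a lattice Kardar–Parisi–Zhang equation with Gaussian noise is analyzed rigorously in effective dimension $2+\epsilon$, $0<\epsilon<2$. Non-integer dimensions are realized by long-range relaxation kernels. We prove that the fixed point of the loop expansion never describes the transition when $\epsilon>1/2$: the critical coupling then lies strictly above its perturbative value. Earlier arguments required $\epsilon\ge1$. We also prove that for every $\epsilon$ only two critical behaviors are possible. Either the singular part of the growth velocity vanishes with exactly the two-loop exponent $z\nu=2/\epsilon$, up to bounded factors, or it vanishes faster than any power. A single moment exponent, evaluated at the two-replica binding threshold, decides between the two.

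## I. INTRODUCTION

An interface growing over a $d$-dimensional substrate is commonly modeled by the Kardar–Parisi–Zhang (KPZ) equation [1],

$$\partial_t h=\nu_0\nabla^2h+\tfrac12\lambda_0(\nabla h)^2+\eta , \tag{1.1}$$

with short-range Gaussian noise $\eta$. For $d>2$ a critical value $g_c$ of the effective coupling $g$ separates a smooth phase from a strong-coupling phase. Frey and Täuber [2] treated this transition to two loops in $d=2+\epsilon$. For the dynamic, roughness and correlation length exponents they found

$$z_c=2+O(\epsilon^3),\qquad \chi_c=O(\epsilon^3),\qquad 1/\nu=\epsilon+O(\epsilon^3). \tag{1.2}$$

The first two values had been anticipated by Doty and Kosterlitz [3]. Lässig [4] and Wiese [5] later showed that no corrections appear at any order. The singular part $f$ of the growth velocity scales as a height divided by a correlation time, so Eq. (1.2) predicts

$$|f|\sim(g-g_c)^{2/\epsilon}. \tag{1.3}$$

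In the language of directed polymers, the perturbative fixed point corresponds to the coupling $g_2$ at which two replicas begin to bind.

Rigorous work has shown that this picture fails in integer dimensions. For the nearest-neighbor polymer in $d\ge3$ one has $g_c>g_2$ [6,7], and weak disorder persists at $g_c$ [7,8]. Lacoin proved that the transition is of infinite order [9], and Junk and Lacoin recently obtained stretched-exponential bounds on $f$ [10]. The conflict with the $\epsilon$ expansion is discussed by McCulloch and Nahum [11]. Nakayama and Nishida [12] had earlier suggested that the three-replica Efimov effect, present for $2.30<d<3.76$, alters the transition.

These results do not settle the range $0<\epsilon<1$, for which the expansion was designed. This range can be reached with long-range walks [13]. For general walks, Junk and Lacoin [8] proved $g_c>g_2$ when the collision exponent, which equals $\epsilon/2$, exceeds $1/2$. They note that their method stops there. The method compares the polymer with a disordered pinning model, and $1/2$ is the Harris threshold below which weak disorder is irrelevant in such models [14].

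The purpose of this paper is to pass that threshold and to classify the possible transitions. We prove that $g_c>g_2$ for all $\epsilon>1/2$. We also prove, without assuming that $\epsilon$ is small, that Eq. (1.3) is exact whenever the transition has finite order. The main new tool is a bound on the number of space-time points at which the polymer partition function exceeds a given level. It holds at every coupling.

Several ingredients are borrowed. The moment threshold $p^*$, its relation to tails, and the use of short, exceptionally favorable stretches of noise come from Junk and from Junk and Lacoin [7,15]. Appendix A adapts the change-of-measure argument of Refs. [7,8], and Section III E uses Lacoin's expansion [9]. Moments close to $p^*$, overlap bounds and Gaussian convexity also enter Ref. [10], which concerns the nearest-neighbor model.

Section II defines the model and collects the basic inequalities. Section III states and proves the results, and Section IV summarizes them. The appendices contain a criterion for strong coupling and examples of both behaviors.

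## II. MODEL EQUATIONS, REPLICAS, AND MOMENT INEQUALITIES

### A. The model

We use the standard Cole–Hopf discretization of Eq. (1.1) on $\mathbb Z^d$,

$$h_n(x)=\ln\sum_yP(x-y)e^{h_{n-1}(y)}+\sqrt g\,\omega_{n,x}-\frac g2,\qquad h_0=0 . \tag{2.1}$$

The $\omega_{n,x}$ are independent standard Gaussian variables, with law $\mathbb P$ and expectation $\mathbb E$. The kernel $P$ is a symmetric probability distribution. We assume that $|\hat P(q)|<1$ on $[-\pi,\pi]^d\setminus\{0\}$, and that $1-\hat P(q)\sim c|q|^\gamma$ as $q\to0$, with $0<\gamma\le2$. The effective (spectral) dimension is $2d/\gamma$, and we write

$$\frac{2d}\gamma=2+\epsilon,\qquad \alpha=\frac\epsilon2,\qquad \rho=\frac d\gamma=1+\alpha . \tag{2.2}$$

Throughout, $0<\epsilon<2$. The local equation in $d=3$ is the case $\gamma=2$, $\epsilon=1$.

The letters $c,C$ denote positive constants, which may depend on the kernel and on fixed parameters. Lattice distances are measured in the maximum norm. Let $X$ be the walk with step law $P$, and $P_n$ its $n$-step law. The local limit theorem and Lévy's maximal inequality give

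$$\begin{gathered}
\max_xP_n(x)\le Cn^{-\rho},\qquad P_{2n}(0)\sim cn^{-\rho},\qquad \mathrm{Prob}\Big(\max_{k\le n}|X_k|>R\Big)\le CnR^{-\gamma},\\
P_n(x)\ge c_Kn^{-\rho}\quad\text{for }|x|\le Kn^{1/\gamma}\text{ and }n\ge n_0(K).
\end{gathered} \tag{2.3}$$

Put $\zeta_{n,x}=e^{\sqrt g\omega_{n,x}-g/2}$. The polymer partition function is

$$W_n(y,x)=\sum_{x_0=y,\,x_1,\dots,\,x_n=x}\ \prod_{k=1}^nP(x_k-x_{k-1})\,\zeta_{k,x_k}. \tag{2.4}$$

We abbreviate $W_n(x)=W_n(0,x)$ and $\bar W_n=\sum_xW_n(x)$. By time reversal,

$$e^{h_n(x)}=\sum_yW_n(y,x)\ \overset{\rm law}{=}\ \zeta\,\bar W_{n-1}, \tag{2.5}$$

with independent factors on the right. The growth velocity is therefore the polymer free energy, $f(g)=\lim n^{-1}\mathbb E\ln\bar W_n$. It is standard that $f$ exists, is continuous and non-increasing, and is negative for large $g$ [8,13,16]. The critical coupling is $g_c=\max\{g:f(g)=0\}$.

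### B. Two replicas

Let $\sigma^2=e^g-1$. Define the ladder sum by $U(0,x)=\delta_{x,0}$ and

$$U(k,x)=\sigma^2\sum_{l=1}^k\sum_yP_l(y)^2\,U(k-l,x-y),$$

and put $U(k)=\sum_xU(k,x)$. Expanding Eq. (2.4) in the orthogonal products of the variables $\zeta-1$ gives

$$\mathbb EW_k(x)^2=(1+\sigma^{-2})U(k,x)\quad(k\ge1),\qquad \mathbb E\bar W_n^2=\sum_{k\le n}U(k). \tag{2.6}$$

With $\Pi(\lambda)=\sum_{k\ge1}P_{2k}(0)e^{-\lambda k}$, the transform $\sum_kU(k)e^{-\lambda k}$ is the geometric series with ratio $\sigma^2\Pi(\lambda)$. The binding threshold $g_2$ is defined by $\sigma^2\Pi(0)=1$. At $g_2$, $U(k)$ is a renewal probability and is at most 1. For $g>g_2$ it is unbounded.

By Eq. (2.3), $\Pi(0)-\Pi(\lambda)\sim c\lambda^\alpha$. Hence, for small $u>0$,

$$\begin{aligned}
\mathbb E\bar W_n^2&\le C/u &&\text{at } g=g_2-u,\\
\mathbb E\bar W_n^2&\sim cn^\alpha &&\text{at } g=g_2,\\
\mathbb E\bar W_n^2&\le (C/u)\,e^{Cu^{1/\alpha}n} &&\text{at } g=g_2+u .
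\end{aligned} \tag{2.7}$$

The first line uses $\lambda=0$, the second Karamata's Tauberian theorem, and the third $\lambda=Cu^{1/\alpha}$.

We also need the spatial extent of the ladder at $g_2$. The law $U(k,\cdot)/U(k)$ is a mixture of convolutions of the symmetric laws $P_l^2/P_{2l}(0)\le CP_l$, with durations $l$ that add up to $k$. The characteristic function of each factor differs from 1 by at most $Cl|q|^\gamma$. That of the mixture thus differs from 1 by at most $Ck|q|^\gamma$. By the truncation inequality, half of the mass lies in $|x|\le C_0k^{1/\gamma}$ for a suitable $C_0$. Together with Eq. (2.7), this gives for large $n$

$$\sum_{(k,x)\in\Omega_n}U(k,x)\ge cn^\alpha,\qquad \Omega_n=\{n/2<k\le n,\ |x|\le C_0n^{1/\gamma}\}. \tag{2.8}$$

### C. Non-integer moments

For $p\ge1$ define

$$K_p(n)=\sum_x\mathbb EW_n(x)^p,\qquad S_p(n)=\sum_{k=0}^nK_p(k).$$

Since $(\sum a_i)^p\ge\sum a_i^p$ for $a_i\ge0$, we have $K_p(n+m)\ge K_p(n)K_p(m)$. A bounded sequence $K_p$ is therefore bounded by 1. Let

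$$p^*(g)=\max\{p\ge1:\ K_p(n)\le1\text{ for all }n\}. \tag{2.9}$$

The set is a closed interval containing 1, by Hölder's inequality and Fatou's lemma. It is bounded because $\mathbb E\zeta^p=e^{gp(p-1)/2}$. Section II B shows that $p^*(g_2)\ge2$, and that $p^*(g)<2$ for $g>g_2$.

Three facts will be used repeatedly.

**(i) Local growth.** *If $r>p^*$, there are an integer $m$ and a sum $Y$ of finitely many of the path weights in $W_m(0)$ such that $\mathbb EY^r>1$.*

Indeed, $K_r(n)>1$ for some $n$, and this remains true if the steps are restricted to a sufficiently large finite range. The restricted $K_r$ is again supermultiplicative. It grows exponentially along multiples of $n$, but involves only polynomially many endpoints. Hence some single endpoint contributes more than 1. Concatenating the paths to this endpoint with their reflections gives $Y$.

**(ii) A martingale bound.** *For $1<p\le2$ and bounded $\psi\ge0$,*

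$$\mathbb E\Big(\sum_xW_l(x)\psi(x)\Big)^p\le C\sum_{k=0}^l\sum_y\mathbb E[W_k(y)^p]\,(P_{l-k}*\psi)(y)^p , \tag{2.10}$$

*with an absolute constant $C$. In particular, $\mathbb E\bar W_n^p\le CS_p(n)$.*

To see this, write

$$W_l=P_l+\sum_{k=1}^l\sum_y(P*W_{k-1})(y)\,(\zeta_{k,y}-1)\,P_{l-k}(\cdot-y).$$

For martingale differences $D_i$ one has $\mathbb E|\sum D_i|^p\le2\sum\mathbb E|D_i|^p$ [17]. Apply this first in $k$, and then conditionally in $y$. Finally use $\mathbb E|\zeta-1|^p\le2\mathbb E\zeta^p$.

**(iii) Gaussian convexity.** Let $F$ be a convex function of a standard Gaussian vector, with finite exponential moments. Then $\Phi(p)=p^{-1}\ln\mathbb Ee^{pF}$, with $\Phi(0)=\mathbb EF$, is convex in $p$ (Ref. [18], Theorem 1).

We apply this to $F=\ln Y$, where $Y$ is a partition function normalized to mean 1. Infinite sums over paths are handled by monotone approximation. Here $\Phi(1)=0$ and $\Phi'(0)=\frac12\mathrm{Var}\ln Y$. Comparing slopes of $\Phi$ gives

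$$\tfrac12\mathrm{Var}\ln Y\le-\mathbb E\ln Y\le\frac{\ln\mathbb EY^p}{p(p-1)}\qquad(p>1), \tag{2.11}$$

$$\mathbb EY^p\ge(\mathbb EY^2)^{p(p-1)/2}\qquad(p\ge2). \tag{2.12}$$

Equations (2.7) and (2.11) show that $g_c\ge g_2$.

## III. NON-PERTURBATIVE THEORY OF THE TRANSITION

### A. General considerations and results

The following statements hold for every kernel of Section II A.

**Theorem 1.** *If $\epsilon>1/2$, then $g_c>g_2$, and the transition is of type (B) below.*

**Theorem 2.** *For every $0<\epsilon<2$, exactly one of the following alternatives holds.*

***(A)*** *$p^*(g_2)>2$. Then $g_c=g_2$, and for all small $u>0$*

$$c\,u^{2/\epsilon}\le|f(g_c+u)|\le C\,u^{2/\epsilon}. \tag{3.1}$$

*At $g_c$ one has $\mathrm{Var}\,h_n(x)\le\frac\epsilon2\ln n+C$, and $p^*=p^*(g_2)$ satisfies*

$$\epsilon\le\frac{2(p^*-2)}{(p^*-1)^2}. \tag{3.2}$$

***(B)*** *$p^*(g_2)=2$. Then $g_c>g_2$, and $|f(g_c+u)|=O(u^K)$ for every $K$. At $g_c$ the variance of $h_n(x)$ is bounded in $n$.*

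The right side of Eq. (3.2) has maximum $1/2$, attained at $p^*=3$. Theorem 1 therefore follows from Theorem 2.

The mechanism behind Eq. (3.2) is as follows. Every space-time point that carries a sizable weight offers a fresh chance for a rare burst of growth. Moments of order $p^*$ do not grow exponentially, so there cannot be many such points. On the other hand, the anomalous growth of the second moment at $g_2$ forces the higher moments up, through Eq. (2.12). Above dimension $5/2$ the two requirements are incompatible with $p^*>2$.

### B. Counting the points of large weight

Fix any $g>0$. For $v>0$, let $N(v)$ be the number of pairs $(k,x)$, over all times $k\ge0$, with $W_k(x)\ge v$.

**Counting bound.** *For every $\delta>0$ there is a constant $C$ such that*

$$\mathbb P\big(N(v)\ge M\big)\le C\,v^{-p^*}M^{-1+\delta}\qquad\text{for all }v>0,\ M\ge1. \tag{3.3}$$

*Step 1: large weights are rare.* We claim that

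$$\mathbb P\big(N(A)\ge1\big)\le A^{-p^*}. \tag{3.4}$$

Only $A>1$ needs an argument. Let $a_T$ be the probability that $W_k(x)\ge A$ for some $k\le T$ and some $x$. Restart the polymer at the first such point, and repeat. By the strong Markov property, the level $A^j$ is reached by time $jT$ with probability at least $a_T^j$. By Markov's inequality and $K_{p^*}\le1$, this probability is at most $jTA^{-jp^*}$. Letting $j\to\infty$ and then $T\to\infty$ proves Eq. (3.4).

*Step 2: bursts of almost optimal probability take logarithmic time.* Fix $r>p^*$, and take $Y$ and $m$ from fact (i). Since $\mathbb EY\le1<\mathbb EY^r$, there is an $s\in[1,r)$ with $\mathbb EY^s=1$. By strict convexity, $\mu=\mathbb E[Y^s\ln Y]>0$.

Choose $a$ with $1<a\mu<r/s$, and put $j=\lceil a\ln A\rceil$. Let $Y_1,\dots,Y_j$ be consecutive time translates of $Y$. Under the measure with density $(Y_1\cdots Y_j)^s$, the law of large numbers puts the product in $[A,A^{r/s}]$ with probability tending to 1. Thus, for large $A$,

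$$\pi_A:=\mathbb P(Y_1\cdots Y_j\ge A)\ge\tfrac12A^{-r}. \tag{3.5}$$

We call this event a burst at the origin, and its translate by $(k,x)$ a burst at $(k,x)$. Put $L=jm\le C\ln A$. For large $A$, a burst at $(k,x)$ depends only on the noise at times in $(k,k+L]$ and at distance less than $L/2$ from $x$. It implies $W_{k+L}(x)\ge AW_k(x)$.

*Step 3: each point of large weight is a trial.* Divide space-time into its $L^{d+1}$ residue classes modulo $L$. Bursts at distinct points of one class involve disjoint sets of noise variables.

Fix a class, and list its $N'$ points with $W_k(x)\ge v$ in order of time. There are finitely many at each time, and ties are broken in a fixed order. Test these points successively for a burst. Let $G$ be the event that some test succeeds. Let $F_i$ be the event that $N'\ge i$ and the first $i-1$ tests fail.

The event that $F_i$ occurs with a given $(k,x)$ as the $i$th point does not involve the noise used by the burst at $(k,x)$. Since the $F_i$ decrease,

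$$\mathbb P(G)=\pi_A\sum_{i\ge1}\mathbb P(F_i)\ge\pi_AM\,\mathbb P(F_M)$$

for every positive integer $M$. On $G$ the level $vA$ is reached, so $\mathbb P(G)\le(vA)^{-p^*}$ by Eq. (3.4). Moreover $\{N'\ge M\}\subset G\cup F_M$. Taking $A=M^{1/r}$ with $M$ large, we obtain

$$\mathbb P(N'\ge M)\le\Big(1+\frac1{\pi_AM}\Big)(vA)^{-p^*}\le3v^{-p^*}M^{-p^*/r}.$$

A union bound over the classes gives

$$\mathbb P\big(N(v)\ge L^{d+1}M\big)\le3L^{d+1}v^{-p^*}M^{-p^*/r}.$$

Here $L\le C\ln M$, and $r$ may be taken arbitrarily close to $p^*$. This proves Eq. (3.3) for large $M$. For bounded $M$ it follows from Eq. (3.4). ∎

We shall mostly use the following consequence. *If $1<p<p^*$, then*

$$S_p(n)\le Cn^{2\theta},\qquad \theta=\frac{p^*-p}{p^*-1}. \tag{3.6}$$

What matters is that $\theta\to0$ as $p\uparrow p^*$.

To prove Eq. (3.6), note that $p=\theta+(1-\theta)p^*$. By Hölder's inequality, $K_{p^*}\le1$ and Eq. (2.3), the points with $|x|>R$ contribute at most $n(CnR^{-\gamma})^\theta$ to $S_p(n)$. This is bounded if $R$ is a sufficiently large fixed power of $n$.

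The number $\mathcal V$ of remaining space-time points is polynomial in $n$. By Eq. (3.3), the expected number of them with weight at least $v$ is at most

$$\mathbb E\min(N(v),\mathcal V)\le Cv^{-p^*}\mathcal V^\delta.$$

Put $v_0=n^{-1/(p^*-1)}$. Weights below $v_0$ contribute at most $(n+1)v_0^{p-1}\le2n^\theta$. The others contribute at most

$$C\mathcal V^\delta\sum_{i\ge0}(2^iv_0)^{p-p^*}\le C\mathcal V^\delta n^\theta.$$

Choosing $\delta$ so small that $\mathcal V^\delta\le Cn^\theta$ gives Eq. (3.6).

### C. Breakdown above dimension $5/2$

**If $p^*(g_2)>2$, then Eq. (3.2) holds.** Work at $g_2$. Take $2<p<p^*$ and put $b=p(p-1)/2$, so that $b>1$ and $2b>p$. Apply Eq. (2.12) to $Y=W_k(x)/P_k(x)$. For $(k,x)\in\Omega_n$, Eqs. (2.3) and (2.6) give

$$\mathbb EW_k(x)^p\ge P_k(x)^{p-2b}\,U(k,x)^b\ge c\,n^{\rho(2b-p)}\,U(k,x)^b.$$

The set $\Omega_n$ has of order $n^{1+\rho}$ points. By Eq. (2.8), the mean of $U$ over it is at least $cn^{\alpha-1-\rho}=cn^{-2}$. Jensen's inequality therefore yields

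$$S_p(n)\ge c\,n^{1+\rho+\rho(2b-p)-2b}=c\,n^{\alpha(p-1)^2-(p-2)}. \tag{3.7}$$

Comparison with Eq. (3.6) gives $\alpha(p-1)^2-(p-2)\le2\theta$. Letting $p\uparrow p^*$ proves Eq. (3.2).

**If $p^*(g_2)=2$, then $g_c>g_2$.** We first derive a finite-size criterion for the smooth phase. Let $1+1/\rho<p<2$, and put $\kappa=\rho(p-1)>1$ and $t=1-1/\kappa$. *There is a $c_1>0$, locally uniform in $g$, such that*

$$S_p(n)\le c_1n^t\ \text{ for one }n\ge1\quad\Longrightarrow\quad S_p(\infty)<\infty . \tag{3.8}$$

Choose $1\le m\le n$ with $K_p(m)\le S_p(n)/n$. Split a polymer of length $l+m$ at time $l$. Apply Eq. (2.10) conditionally on the later noise, and sum over the endpoint. This gives

$$K_p(l+m)\le C\sum_{k=0}^lK_p(k)J_{l-k},\qquad J_j=\mathbb E\sum_x\Big(\sum_yP_j(y)W_m(y,x)\Big)^p. \tag{3.9}$$

Jensen's inequality with the weights $P_j(y)$ gives $J_j\le K_p(m)$. With the weights $W_m(y,x)e^{-h_m(x)}$ it gives instead

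$$J_j\le\sum_yP_j(y)^p\sum_x\mathbb E\big[e^{(p-1)h_m(x)}W_m(y,x)\big]=\sum_yP_j(y)^p\ \mathbb Ee^{ph_m(0)}\le C(1+j)^{-\kappa}S_p(n).$$

The equality uses translation invariance. The last step uses Eqs. (2.3), (2.5) and (2.10). Combining the two bounds,

$$\sum_{j\ge0}J_j\le CS_p(n)\sum_{j\ge0}\min\big(n^{-1},(1+j)^{-\kappa}\big)\le CS_p(n)\,n^{-t}.$$

Summing Eq. (3.9) over $l\le T$, we find for every $T$

$$S_p(T)\le S_p(n)+CS_p(n)\,n^{-t}\,S_p(T).$$

If $c_1$ is small, then $S_p(T)\le2S_p(n)$. This proves Eq. (3.8).

Now suppose $p^*(g_2)=2$. As $p\uparrow2$ we have $\theta\to0$, while $t\to1-1/\rho>0$. By Eq. (3.6), some $p$ and $n$ satisfy $S_p(n)<c_1n^t$ at $g_2$. The quantity $S_p(n)$ is continuous in $g$ by dominated convergence, so the inequality also holds at some $g>g_2$. There $\bar W_n$ is bounded in $L^p$, by Eqs. (3.8) and (2.10). Equation (2.11) gives $f(g)=0$, and so $g_c>g_2$.

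These two implications already prove that $g_c>g_2$ for $\epsilon>1/2$.

### D. The exact exponent in case (A)

The upper bound in Eq. (3.1) and the variance bound follow from Eqs. (2.5), (2.7) and (2.11) with $p=2$. It remains to prove the lower bound, which also gives $g_c=g_2$.

Let $B=\{|x|\le n^{1/\gamma}\}$, and define the block variable

$$Z_n=\frac1{\mathcal N}\sum_{y,x\in B}W_n(y,x),\qquad \mathcal N=\sum_{y,x\in B}P_n(x-y). \tag{3.10}$$

It has mean 1, and $cn^\rho\le\mathcal N\le|B|$ for large $n$. Appendix A proves the following.

**Strong-coupling criterion.** *There are $\delta_0\in(0,1)$, $A_0$ and $n_0$, depending only on the kernel, such that for $n\ge n_0$ and $A\ge A_0$*

$$\mathbb E[Z_n;Z_n\ge A]\ge A^{-\delta_0}\quad\Longrightarrow\quad f\le-\frac1{An}. \tag{3.11}$$

We verify its hypothesis at $g=g_2+Kn^{-\alpha}$, for a large constant $K$ and all large $n$.

*Step 1: the variance.* Put $\varphi_k=P_k*1_B$. In the ladder expansion, fix the first and the last contact of the two replicas. Then

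$$\mathrm{Var}Z_n=\frac{\sigma^2}{\mathcal N^2}\sum_{1\le k\le l\le n}\sum_{y,x}\varphi_k(y)^2\,U(l-k,x-y)\,\varphi_{n-l}(x)^2 .$$

Since $\varphi_k\le1$ and $\sum_y\varphi_k(y)=|B|$,

$$\mathrm{Var}Z_n\le Cn^{-\alpha}\,\mathbb E\bar W_n^2. \tag{3.12}$$

At $g_2$, keep only the terms with $n/4\le k\le n/2$, $y\in B$ and $(l-k,x-y)\in\Omega_{n/4}$. Both factors $\varphi$ are then bounded below, by Eq. (2.3). Equation (2.8) gives

$$\mathrm{Var}Z_n\ge cn^{1+\rho+\alpha-2\rho}=c\qquad\text{at }g_2.$$

*Step 2: a uniform moment bound.* In $W_{(2j+1)n}(0)$, keep only the paths that lie in $B$ at all multiples of $n$. Average out the noise in the intervals $(2in,(2i+1)n]$, $0\le i\le j$. Each such interval leaves a free propagator of size at least $cn^{-\rho}$.

The resulting conditional expectation is at least $cn^{-\rho}\prod_{i=1}^j(cZ^{(i)})$, where the $Z^{(i)}$ are independent copies of $Z_n$. By Jensen's inequality,

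$$1\ge K_{p^*}\big((2j+1)n\big)\ge(cn^{-\rho})^{p^*}\big(c^{p^*}\,\mathbb EZ_n^{p^*}\big)^j.$$

Letting $j\to\infty$ gives $\mathbb EZ_n^{p^*}\le C$, uniformly in $n$.

In case (A) we have $p^*>2$. Hölder's inequality and Step 1 then give $\mathbb E|Z_n-1|\ge c$ at $g_2$. Thus blocks of duration $n$ and width $n^{1/\gamma}$ remain random on all scales, as one expects at a non-trivial fixed point with $\chi_c=0$ and $z_c=\gamma$.

*Step 3: convexity in the coupling.* The entropy $H_n(g)=\mathbb E[Z_n\ln Z_n]$ is convex in $g$. This is a form of the concavity of mutual information in Gaussian channels [19], and it has a short proof.

Realize the variables $\sqrt g\,\omega_{k,x}$ as independent Brownian motions evaluated at time $g$. Then $Z_n$ is a martingale in $g$, and so is the contribution $Z_{n;k,x}$ of the paths through $(k,x)$. Itô's formula gives

$$H_n'(g)=\tfrac12\sum_{k,x}\mathbb E\big[Z_{n;k,x}^2/Z_n\big].$$

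This is non-decreasing, because $(a,b)\mapsto a^2/b$ is jointly convex.

Step 2 and Pinsker's inequality give $H_n(g_2)\ge c_0>0$. On the other hand, $H_n\le\mathrm{Var}Z_n$. By Eqs. (2.7) and (3.12), there is a constant $K_0$ with $H_n(g_2-K_0n^{-\alpha})\le c_0/2$. Convexity now yields

$$H_n(g_2+Kn^{-\alpha})\ge\frac{c_0K}{2K_0}. \tag{3.13}$$

*Step 4: conclusion.* Fix $K$ so large that the right side of Eq. (3.13) exceeds $\ln A_0+1/\delta_0$. We have

$$H_n\le\int_1^\infty\mathbb E[Z_n;Z_n\ge A]\,\frac{dA}A .$$

The hypothesis of Eq. (3.11) must therefore hold for some $A\ge A_0$.

At this coupling $\mathbb EZ_n^2\le C_K$, by Eqs. (2.7) and (3.12). Hence $A^{-\delta_0}\le C_K/A$, so $A$ is bounded uniformly in $n$. We conclude that $f(g_2+Kn^{-\alpha})\le-c/n$ for all large $n$. Since $f$ is monotone, this is the lower bound in Eq. (3.1).

### E. Infinite order in case (B)

Section III C showed that $g_c>g_2$ in this case. We now work at $g_c$, where consequently $p^*<2$.

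*First, $p^*>1$.* Since $f(g_c)=0$, the hypothesis of Eq. (3.11) fails for all $n\ge n_0$ and $A\ge A_0$. Thus $\mathbb EZ_n^r\le C$ for $r=1+\delta_0/2$. Because $W_n(0)\le|B|Z_n$, the supermultiplicative sequence $\mathbb EW_n(0)^r$ grows at most polynomially, and so it never exceeds 1. Fact (i) gives $p^*\ge r$.

*Next, $\bar W_n$ is bounded in $L^p$ for $1<p<p^*$.* This is also a consequence of Refs. [8,15], but the counting bound gives it directly. Choose $\delta>0$ with $p^*<2-2\delta$. Integrating Eq. (3.3) gives

$$\mathbb EN(v)^{p/2}\le Cv^{-p^*}\quad(v\ge1),\qquad \mathbb EN(v)^{p/2}\le Cv^{-pp^*/(2-2\delta)}\quad(v\le1).$$

The predictable quadratic variation of the martingale $\bar W_n$ is at most

$$\sigma^2\sum_{k,x}W_k(x)^2\le\sigma^2\sum_{i\in\mathbb Z}4^{i+1}N(2^i).$$

Burkholder's inequality for $p\le2$ therefore gives

$$\sup_n\mathbb E|\bar W_n-1|^p\le C\sum_{i\in\mathbb Z}2^{ip}\,\mathbb EN(2^i)^{p/2}<\infty . \tag{3.14}$$

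By Eqs. (2.5) and (2.11), the height variance at $g_c$ is bounded.

*Finally, we perturb around $g_c$,* following Ref. [9]. A weight at coupling $g_c+u$ is the product of a critical weight and an independent weight $\zeta'$ of mean 1 and variance $w=e^u-1$. Expand $\bar W_n$ in the orthogonal products of the variables $\zeta'-1$. The coefficient of a product of $j$ such variables consists of $j$ point-to-point partition functions and one point-to-plane partition function. All of them are critical, and they are independent.

Bound the $p$th moment over $\zeta'$ by the power $p/2$ of the second moment. Then use the subadditivity of $y\mapsto y^{p/2}$, and Eq. (3.14). The result is

$$\mathbb E\bar W_n^p\big|_{g_c+u}\le C\sum_{j\ge0}w^{jp/2}\sum_{0=k_0<k_1<\dots<k_j\le n}\ \prod_{i=1}^jK_p(k_i-k_{i-1}), \tag{3.15}$$

with $K_p$ evaluated at $g_c$. The right side is at most $Ce^{\lambda n}$ provided that

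$$w^{p/2}\sum_{k\ge1}K_p(k)e^{-\lambda k}\le\tfrac12 .$$

By Eq. (3.6), the last sum is at most $C\lambda^{-2\theta}$. We may thus take $\lambda=Cu^{p/(4\theta)}$, and Eq. (2.11) gives $|f(g_c+u)|\le Cu^{p/(4\theta)}$. The exponent tends to infinity as $p\uparrow p^*$. This completes the proofs of Theorems 1 and 2.

## IV. SUMMARY AND CONCLUSIONS

For the growth model (2.1) in effective dimension $2+\epsilon$ we have established the following.

(1) For $\epsilon>1/2$, the perturbative critical coupling lies strictly inside the smooth phase for every kernel, and the true transition is of infinite order. For Gaussian noise this lowers the sufficient collision exponent of Ref. [8] from $1/2$ to $1/4$. It also gives a proof in $d=3$ that needs no estimates for marginal pinning models.

(2) For every $\epsilon$, a transition of finite order occurs exactly at $g_2$ and has exactly the exponent $2/\epsilon$ implied by Ref. [2]. There are no logarithmic factors and no non-perturbative corrections to this exponent. The height variance at such a transition grows at most logarithmically.

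(3) The type of the transition is decided by whether $p^*(g_2)$ exceeds 2.

Appendix B shows that both types occur for $\epsilon\le2/9$, depending on the microscopic kernel. The supremum of the effective dimensions at which the perturbative exponent is realized therefore lies between $20/9$ and $5/2$. We have not determined its exact value. The proofs use the Gaussian form of the noise, and they do not address the exponents of the strong-coupling phase.

## APPENDIX

### A. The strong-coupling criterion

We prove Eq. (3.11). Tile $\mathbb Z^d$ by translates $B_a$ of $B$, indexed by $a\in\mathbb Z^d$. Fix $s\in(d/(d+\gamma),1)$, and put $m=\lceil A^{2\delta_0}\rceil$ and $T=2mn$. For a probability distribution $\mu$ on $B$, let

$$V_a=\sum_y\mu(y)\sum_{x\in B_a}W_T(y,x),\qquad V=\sum_aV_a .$$

It suffices to show that

$$\sum_a\mathbb EV_a^s\le e^{-1}\quad\text{for every }\mu . \tag{A1}$$

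Indeed, decompose $\bar W_{jT}$ according to the cells visited at times $T,2T,\dots,jT$. Subadditivity of $y\mapsto y^s$ and successive conditioning give $\mathbb E\bar W_{jT}^s\le e^{-j}$. Hence $f\le-1/T$, which is at most $-1/(An)$ if $\delta_0\le1/4$ and $A$ is large.

Let $Z^{i,a}$ be the translate of $Z_n$ to the time interval $((2i-1)n,2in]$ and the cell $B_a$. Let $G$ be the event that $Z^{i,a}\ge A$ for some $1\le i\le m$ and $|a|\le R$. By Markov's inequality,

$$\mathbb P(G)\le m(2R+1)^d/A. \tag{A2}$$

Under the measure $V\,d\mathbb P$, the noise is obtained by sampling a walk $X$ started from $\mu$ and adding $\sqrt g$ to $\omega$ along it. Let $a_i$ label the cell of $X_{(2i-2)n}$, and condition on the walk and the noise up to that time.

Let $Q$ be the law of a walk that starts uniformly in $B_{a_i}$ and is conditioned to be in $B_{a_i}$ after $n$ steps. By Eq. (2.3), the conditional law of $X$ on $[(2i-1)n,2in]$ dominates $cQ$. If that segment has law $Q$, then $Z^{i,a_i}$ has the size-biased law of $Z_n$. The conditional probability that $Z^{i,a_i}\ge A$ is therefore at least $cA^{-\delta_0}\ge cm^{-1/2}$.

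The probability that some $|a_i|$ exceeds $R$ is at most $CmR^{-\gamma}$. It follows that

$$\mathbb E[V;G^c]\le e^{-c\sqrt m}+CmR^{-\gamma}. \tag{A3}$$

By Hölder's inequality, $\mathbb EV^s\le\mathbb P(G)^{1-s}+\mathbb E[V;G^c]^s$. We use this bound for the cells with $|a|\le R_1$.

For the other cells, put $\beta=\gamma s-d(1-s)>0$. Jensen's inequality on dyadic shells, together with Eq. (2.3), gives

$$\sum_{|a|>R_1}\mathbb EV_a^s\le C\sum_{i\ge0}(2^iR_1)^{d(1-s)}\big[m(2^iR_1)^{-\gamma}\big]^s\le CmR_1^{-\beta}.$$

With $R_1=m^{2/\beta}$, the left side of Eq. (A1) is at most

$$\frac Cm+Cm^{2d/\beta}\Big[(mR^d/A)^{1-s}+\big(e^{-c\sqrt m}+mR^{-\gamma}\big)^s\Big].$$

First take $R$ to be a sufficiently large fixed power of $m$. Then take $\delta_0$ sufficiently small, recalling that $A\ge(m/2)^{1/(2\delta_0)}$. The bound now tends to zero as $A\to\infty$, uniformly in $n\ge n_0$, $\mu$ and $g$. This proves Eq. (A1).

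### B. Both alternatives occur

Take $d=1$, $\gamma=1/(1+\alpha)$ and $\hat P(q)=e^{-\tau|q|^\gamma}$, where $|q|$ denotes the distance to $2\pi\mathbb Z$. This defines a probability kernel. Indeed, $|q|=\frac4\pi\sum_{j\ \rm odd}j^{-2}(1-\cos jq)$ is a Lévy exponent, and so is $|q|^\gamma$ by subordination.

**Large $\tau$ gives (B), for every $\epsilon$.** Fix $1+1/\rho<p<2$. Equation (2.10) with $\psi=P(\cdot-x)$ yields

$$K_p(n)\le C\,\mathbb E\zeta^p\sum_{k<n}K_p(k)\sum_xP_{n-k}(x)^p.$$

For $\tau\ge1$ we have $\max_xP_k(x)\le C(k\tau)^{-\rho}$ and $e^{g_2}\le1+1/P_2(0)\le C\tau^\rho$, with constants independent of $\tau$. At $g=g_2+1$, therefore,

$$\mathbb E\zeta^p\sum_{k\ge1}\sum_xP_k(x)^p\le C\tau^{\rho(p-1)(p/2-1)}.$$

This tends to zero as $\tau\to\infty$. For large $\tau$ it follows that $S_p(\infty)<\infty$, and hence $g_c>g_2$.

**Small $\tau$ gives (A), if $\epsilon\le2/9$.** By Theorem 2 it suffices to show that $K_3(n)\le1$ at $g_2$.

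Consider three replicas modulo translations, with momenta $q_1+q_2+q_3=0$. Let $\Sigma=\sum_i|q_i|^\gamma$, and let $\mathcal C$ count the coinciding pairs of positions. Then $K_3(n)$ is a diagonal matrix element of $(e^{g\mathcal C/2}e^{-\tau\Sigma}e^{g\mathcal C/2})^n$. It is enough to prove the operator inequality

$$e^{g\mathcal C}-1\le\mathcal H:=e^{\tau\Sigma}-1 .$$

The left side equals $\sigma^2\mathcal C+c_31_{x_1=x_2=x_3}$, where $c_3=3\sigma^4+\sigma^6$. We use the Birman–Schwinger principle with one component for each contact term, as in Faddeev's treatment of three bodies. The inequality then follows from

$$\iint\frac{\big|\psi_0+\sum_{i=1}^3\psi_i(q_i)\big|^2}{\mathcal H}\le\frac{|\psi_0|^2}{c_3}+\frac1{\sigma^2}\sum_{i=1}^3\int|\psi_i|^2 \tag{B1}$$

for all constants $\psi_0$ and square-integrable functions $\psi_i$. Each momentum integral carries the measure $dq/2\pi$. Put $a_i^2=\int|q|^{1-\gamma}|\psi_i|^2$.

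*Diagonal terms.* Let $\phi(y)=1/(e^y-1)=\sum_{j\ge1}e^{-jy}$. At $g_2$ we have $\sigma^{-2}=\int\phi(2\tau|q|^\gamma)\ge c/\tau$, so $c_3\le C\tau^2$. At fixed $q_1$, the Cauchy–Schwarz inequality applied to each term of the series gives

$$\int_{q_2}\mathcal H^{-1}\le\int_q\phi\big(2\tau|q|^\gamma+\tau|q_1|^\gamma\big).$$

Use $-\phi'(y)=y^{-2}[1+O(y^2)]$, and keep only $|q|\le|q_1|$ in the difference. Then

$$\sigma^{-2}-\int_{q_2}\mathcal H^{-1}\ge\frac{1-C\tau^2}{2\pi\tau}\,I\,|q_1|^{1-\gamma},$$

where

$$I=\int_0^1\frac{dy}{y^\gamma(1+2y^\gamma)}=\frac1{1-\gamma}-\int_0^1\frac{2\,dy}{1+2y^\gamma}\ge1+\frac1\alpha-\ln3 .$$

*Cross terms.* Subadditivity of $|q|^\gamma$ gives $\mathcal H\ge2\tau\max_i|q_i|^\gamma$. Apply Schur's test to the functions $|q|^{(1-\gamma)/2}\psi_i$, with test function $|q|^{-1/2}$. This gives

$$\iint\frac{|\psi_1(q_1)\psi_2(q_2)|}{\mathcal H}\le\frac{a_1a_2}{2\pi\tau}\int_0^\infty\frac{y^{\gamma/2-1}\,dy}{\max(1,y)^\gamma}=\frac{a_1a_2}{2\pi\tau}\cdot\frac4\gamma .$$

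Since $0<\gamma<1$, the terms containing $\psi_0$ on the left of Eq. (B1) are at most $C\tau^{-1}\big(|\psi_0|^2+|\psi_0|\sum_ia_i\big)$.

Finally, $\sum_{i\ne j}a_ia_j\le2\sum_ia_i^2$. The right side of Eq. (B1) minus the left side is thus at least

$$\frac{(1-C\tau^2)I-8/\gamma}{2\pi\tau}\sum_ia_i^2+\Big(\frac c{\tau^2}-\frac C\tau\Big)|\psi_0|^2-\frac C\tau|\psi_0|\sum_ia_i .$$

For $\alpha\le1/9$ we have $I\ge10-\ln3>80/9\ge8/\gamma$. The expression is then non-negative for small $\tau$, which proves $p^*(g_2)\ge3$.

## REFERENCES

[1] M. Kardar, G. Parisi, and Y.-C. Zhang, Phys. Rev. Lett. **56**, 889 (1986).

[2] E. Frey and U. C. Täuber, Phys. Rev. E **50**, 1024 (1994); cond-mat/9406068.

[3] C. A. Doty and J. M. Kosterlitz, Phys. Rev. Lett. **69**, 1979 (1992).

[4] M. Lässig, Nucl. Phys. B **448**, 559 (1995); cond-mat/9501094.

[5] K. J. Wiese, J. Stat. Phys. **93**, 143 (1998); cond-mat/9802068.

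[6] M. Birkner and R. Sun, arXiv:0807.2752 and arXiv:0912.1663; Q. Berger and F. L. Toninelli, arXiv:0911.1661.

[7] S. Junk and H. Lacoin, *Strong disorder and very strong disorder are equivalent for directed polymers*, arXiv:2402.02562.

[8] S. Junk and H. Lacoin, *Coincidence of critical points for directed polymers for general environments and random walks*, arXiv:2502.04113.

[9] H. Lacoin, *The localization transition for the directed polymer in a random environment is smooth*, arXiv:2505.13382.

[10] S. Junk and H. Lacoin, *The near-critical behavior for directed polymers in dimensions $d\ge3$*, arXiv:2612.34815.

[11] E. McCulloch and A. Nahum, *Bayesian tracking of a diffusing target in two and three dimensions*, arXiv:2609.00144.

[12] Y. Nakayama and Y. Nishida, *Efimov effect at the Kardar-Parisi-Zhang roughening transition*, arXiv:2010.15161.

[13] F. Comets, *Weak disorder for low dimensional polymers: The model of stable laws*, math/0603390.

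[14] Q. Berger and H. Lacoin, *The random walk pinning model I and II*, arXiv:2509.08789 and arXiv:2509.08769.

[15] S. Junk, *Fluctuations of partition functions of directed polymers in weak disorder beyond the $L^2$-phase*, arXiv:2202.02907; S. Junk and H. Lacoin, *The tail distribution of the partition function for directed polymers in the weak disorder phase*, Commun. Math. Phys. (2025).

[16] F. Comets, *Directed Polymers in Random Environments*, Lecture Notes in Mathematics 2175 (Springer, 2017).

[17] B. von Bahr and C.-G. Esseen, Ann. Math. Statist. **36**, 299 (1965).

[18] W.-K. Chen, *A Gaussian convexity for logarithmic moment generating functions with applications in spin glasses*, arXiv:2311.08351.

[19] D. Guo, S. Shamai, and S. Verdú, IEEE Trans. Inf. Theory **51**, 1261 (2005).
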